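\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremn}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definitionu}{Definition}
\newtheorem*{AssumptionStar}{Assumption $(\star)$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\spe}{\mathrm{sp}}
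\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}

\title{Derivations and good reduction of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Chiarellotto, Lazda and Liedtke that a smooth model whose special fibre has no vector fields descends along purely inseparable extensions: the derivation $d/dt$ cannot have a pole along such a fibre. We then give short direct proofs of their $\ell$-adic and $p$-adic good reduction criteria for K3 surfaces in equicharacteristic $p>0$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Throughout, $\cO_K$ is an excellent Henselian DVR of characteristic $p>0$, its field of fractions is $K$, and its residue field $k$ is perfect. We write $K^{\nr}\subset K^{\rm s}$ for the maximal unramified extension and a separable closure, and $G_K$, $G_k$ for the absolute Galois groups. By excellence, the valuation ring $\cO_L$ of a finite extension $L/K$ is finite over $\cO_K$.

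\begin{definitionu}
A \emph{model} of a smooth proper variety $X/K$ is an algebraic space, proper and flat over $\cO_K$, whose generic fibre is identified with $X$. Isomorphisms of models must induce the identity on $X$. A model of $X_L$ \emph{descends} if it is isomorphic to the base change of a model of $X$.
\end{definitionu}

Good reduction means that a smooth model $\cY$ exists. If $X$ is a K3 surface, then so is the special fibre $Y$ of $\cY$. Indeed, $Y$ is a geometrically connected smooth projective surface \cite[V.4.10]{Knu71} with $\chi(\cO_Y)=2$, and $\omega_{\cY/\cO_K}$ is trivial because it is trivial off the principal prime divisor $Y$. The cohomological criteria for good reduction discussed below depend on the following hypothesis on a K3 surface $X$.

\begin{AssumptionStar}
For some finite extension $L/K$, the surface $X_L$ has a \emph{Kulikov model}, that is, a strictly semistable model with trivial relative canonical sheaf.
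\end{AssumptionStar}

\subsection*{Earlier work}
Over fields of characteristic zero, and under $(\star)$, Matsumoto \cite{Mat15} showed that unramified cohomology implies potential good reduction. Liedtke and Matsumoto \cite{LM18} proved that an unramified extension suffices, and Chiarellotto, Lazda and Liedtke \cite{CLL19} determined when no extension is needed. In characteristic $p$ the extension in $(\star)$ may be inseparable, so that Galois descent does not apply. The main theorem of \cite{CLL22} (Theorem 3.5 and Corollary 3.6 there) overcomes this.

\begin{theoremn}[Chiarellotto--Lazda--Liedtke]\label{theo: descent}
Let $X/K$ be a smooth proper variety, $L/K$ a finite purely inseparable extension, and $\cY$ a smooth model of $X_L$. Suppose that one of the following holds:
\begin{enumerate}
\item $H^0(X,\cT_{X/K})=0$ and $H^1(\cY,\cT_{\cY/\cO_L})$ is torsion free;
\item $X$ is a K3 surface.
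\end{enumerate}
Then $\cY$ descends to a unique smooth model of $X$. In particular, a K3 surface $X$ has good reduction if and only if $X_L$ does.
\end{theoremn}

Their proof extends the descent datum of $X_L$ over the successive infinitesimal neighbourhoods of the diagonal in $\Spec(\cO_L\otimes_{\cO_K}\cO_L)$. At each stage it compares two deformations of $\cY$ through their classes in $H^1$, and at the end it shows that the resulting fpqc descent datum is effective. We know of no other proof in the literature.

\subsection*{Descent by a derivation}
The first aim of this note is to prove Theorem \ref{theo: descent} without deformation theory or descent data. One may assume that $L=K(t)$, where $t$ is a uniformiser with $t^p\in K$. Since $X$ is defined over $K$, the derivation $d/dt$ acts on $X_L$. If it had a pole along the special fibre of $\cY$, its leading coefficient would be a non-zero vector field on that fibre. So it is regular on $\cY$, and its constants are the functions on the required model.

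\subsection*{Criteria for good reduction}
Our second aim is to reprove the two criteria deduced from Theorem \ref{theo: descent} in \cite[Theorems 3 and 4]{CLL22}. Let $\kappa=W(k)[1/p]$, let $\cR$ be the Robba ring over $\kappa$, and let $H^2_\rig(X/\cR)$ be the $(\varphi,\nabla)$-module of \cite{LP16}.

\begin{theoremn}[Chiarellotto--Lazda--Liedtke]\label{theo: unramified}
For a K3 surface $X/K$ satisfying $(\star)$, the first three conditions below are equivalent, and they imply the fourth:
\begin{enumerate}
\item $H^2_\et(X_{K^{\rm s}},\Q_\ell)$ is unramified for one (resp.\ every) prime $\ell\neq p$;
\item $H^2_\rig(X/\cR)$ has a horizontal basis;
\item $X_L$ has good reduction for some finite unramified $L/K$;
\item $X$ has a projective model whose special fibre is a K3 surface with at worst rational double points.
\end{enumerate}
\end{theoremn}

The minimal resolution of the special fibre in (4) is the \emph{canonical reduction} of $X$. It is independent of the model, by Lemma \ref{lemma: valuation} below.

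\begin{theoremn}[Chiarellotto--Lazda--Liedtke]\label{theo: NOS}
For a K3 surface $X/K$ satisfying $(\star)$, the following are equivalent, where $Y$ denotes the canonical reduction:
\begin{enumerate}
\item $X$ has good reduction;
\item for one (resp.\ every) prime $\ell\neq p$, the representation $H^2_\et(X_{K^{\rm s}},\Q_\ell)$ is unramified and $G_k$-isomorphic to $H^2_\et(Y_{\bar k},\Q_\ell)$;
\item $H^2_\rig(X/\cR)$ has a horizontal basis, and the $F$-isocrystals $H^2_\rig(X/\cR)^{\nabla=0}$ and $H^2_\rig(Y/\kappa)$ are isomorphic.
\end{enumerate}
\end{theoremn}

In \cite{CLL22} these are obtained by checking that the arguments of \cite{LM18,CLL19} carry over to characteristic $p$. We keep the overall strategy of these three papers, including the Weyl group cocycle of \cite{CLL19}, but we use none of their results. There are four shortcuts.
\begin{itemize}
\item Totally ramified Galois extensions, tame or wild, are handled by the proof of Theorem \ref{theo: descent}, with a difference quotient in place of $d/dt$.
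\item A flop is one blow-up followed by one blow-down. This shows its effect on cohomology at once, and $p=2$ needs no special treatment.
\item Chern classes of perfect complexes replace the alterations and logarithmic Chern classes of \cite[Proposition 1.4]{CLL22}.
\item A short argument with Weyl chambers replaces the group cohomology calculations of \cite[\S4]{CLL19}.
\end{itemize}

\subsection*{Organisation}
In \S\ref{sec: review} we collect the cohomological facts needed for Theorems \ref{theo: unramified} and \ref{theo: NOS}. The whole proof of Theorem \ref{theo: descent} is in \S\ref{sec: insep}, which is independent of the other sections. In \S\ref{sec: galois} we adapt it to Galois extensions, and in \S\ref{sec: models} we compare the smooth models of a given K3 surface. The two criteria are proved in \S\ref{sec: main}.

\section{Review of specialisation in cohomology}\label{sec: review}

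In this section $X/K$ and $Y/k$ are K3 surfaces. To treat all primes together, put
\begin{align*}
H_\ell(X)&=H^2_\et(X_{K^{\rm s}},\Q_\ell(1)), & H_\ell(Y)&=H^2_\et(Y_{\bar k},\Q_\ell(1)) \qquad(\ell\neq p),\\
H_p(X)&=H^2_\rig(X/\cR)^{\nabla=0}, & H_p(Y)&=H^2_\rig(Y/\kappa).
\end{align*}
From now on $\ell=p$ is allowed. We call $X$ \emph{$\ell$-unramified} if $H_\ell(X)$ is unramified (for $\ell\neq p$), or if $H^2_\rig(X/\cR)$ has a horizontal basis (for $\ell=p$). This property passes to finite extensions and to $K^\nr$, and it can be tested over a finite unramified extension.

If $\cY$ is a smooth model of $X$ with special fibre $Y$, then $X$ is $\ell$-unramified for all $\ell$, and there is a bijective isometry
\[ \spe_\cY\colon H_\ell(X)\longrightarrow H_\ell(Y). \]
It respects the Galois action (resp.\ Frobenius), Chern classes of line bundles on $\cY$, and isomorphisms of pairs $(\cO_K,\cY)$. For $\ell\neq p$ this is smooth and proper base change.

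For $\ell=p$ we recall the construction; see \cite[Chapter 5]{LP16}, and \cite{Ols07} for crystalline cohomology of algebraic spaces. Complete $K$, and lift $\cO_K$ to $S=W(k)[[t]]$. The crystalline cohomology of $\cY/S$ is free and commutes with base change, since $Y$ has no odd de Rham cohomology. Thus $M=H^2_\cris(\cY/S)$ satisfies $M\otimes_S\cR=H^2_\rig(X/\cR)$ and $M/tM=H^2_\cris(Y/W(k))$. By Dwork's trick, $M$ has a horizontal basis over the disc $|t|<1$, and $\spe_\cY$ is evaluation at $t=0$. Taylor's formula shows that the map on horizontal sections induced by a map of base fields does not depend on the choice of its lift to the Robba rings.

\begin{proposition}\label{prop: graph}
Let $\cY,\cY'$ be smooth models of $X$, let $\Gamma\subset\cY\times_{\cO_K}\cY'$ be the schematic closure of the diagonal of $X$, and let $\Gamma_k$ be its special fibre. Then $\spe_{\cY'}\circ\spe_\cY^{-1}$ is induced by the correspondence $[\Gamma_k]$.
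\end{proposition}

\begin{proof}
Gillet's method \cite{Gil81} defines \'etale and crystalline Chern classes as maps of presheaves of spaces on affine schemes, with source $K$-theory. This gives Chern classes on the stack of perfect complexes; see \cite[Construction 4.10 and Remark 4.11]{Bha23}. Both cohomology theories satisfy \'etale descent, so perfect complexes on algebraic spaces have Chern classes. They commute with pullback and are the usual ones on smooth projective varieties.

Since $\cY\times\cY'$ is regular, $\cO_\Gamma$ is perfect. Put $\gamma=-c_2(\cO_\Gamma)$, in the \'etale cohomology of $\cY\times\cY'$ or in its crystalline cohomology over $S$. A subscheme $Z$ of codimension two in a smooth projective variety has cycle class $-c_2(\cO_Z)$ (see \cite{GM87} for the crystalline case). As $\Gamma$ is flat, $\gamma$ therefore restricts to the class of the diagonal on the generic fibre and to $[\Gamma_k]$ on the special fibre. By the K\"unneth formula and Poincar\'e duality, $\gamma$ gives a map from the relative $H^2$ of $\cY$ to that of $\cY'$. This map is the identity on the generic fibre and $[\Gamma_k]_*$ on the special fibre, which is the assertion.
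\end{proof}

The next result is found in \cite{Mat15} and \cite[Theorem 6.4]{CL16}. Since the latter paper assumes $p>3$ throughout, we include an argument for all $p$.

\begin{proposition}\label{prop: kulikov}
If $k=\bar k$ and $X$ is $\ell$-unramified, then every Kulikov model of $X$ is smooth.
\end{proposition}

\begin{proof}
The special fibre $Z$ has projective components, so it is a scheme \cite[Corollary 48]{Kol12}. Let $Z^{(j)}$ be the disjoint union of the $(j+1)$-fold intersections of components, and let $e^{j,i}$ be the dimension of the $j$th cohomology of the complex $H^i(Z^{(\bullet)})$.

The weight spectral sequence gives a filtration on $H^2$ with $\dim\mathrm{gr}_0=e^{2,0}$ and $\dim\mathrm{gr}_1=e^{1,1}$, and the monodromy operator induces isomorphisms $N^2\colon\mathrm{gr}_4\to\mathrm{gr}_0$ and $N\colon\mathrm{gr}_3\to\mathrm{gr}_1$. For $\ell\ne p$, here $H^2$ is the \'etale cohomology of $X_{K^{\rm s}}$ \cite{RZ82,Mat15}. For $\ell=p$ it is the log-crystalline cohomology of $Z$ \cite{Mok93,Nak05}. The two isomorphisms do not require $Z$ to be projective \cite{Nak06}. Our hypothesis gives $N=0$. For $\ell=p$ this is because $H^2_\rig(X/\cR)$ is the unipotent $(\varphi,\nabla)$-module attached to $(H^2,\varphi,N)$, by \cite[Chapter 5]{LP16} and \cite[Proposition 2.3]{CL16}, whose proof places no condition on $p$. Hence $e^{2,0}=e^{1,1}=0$.

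Suppose that $Z$ is reducible. By adjunction, each component has a non-zero effective anticanonical divisor. So it has $H^2(\cO)=0$, and hence a smooth Picard scheme. Thus $\chi(\cO)=b_0-\frac12b_1$ on every $Z^{(j)}$, and we reach the contradiction
\[ 2=\chi(\cO_Z)=\sum_j(-1)^j\chi(\cO_{Z^{(j)}})=(1-e^{1,0}+e^{2,0})-\tfrac12(e^{0,1}-e^{1,1})\leq 1. \qedhere\]
\end{proof}

Finally, we recall the theorem of Ogus and Keum that, for $k=\bar k$, the group $\mathrm{Aut}(Y)$ acts faithfully on $H_\ell(Y)$. For $\ell\neq p$ this is \cite[Theorem 1.4]{Keu16}, extending \cite[Corollary 2.5]{Ogu79}. The case $\ell=p$ follows, since an automorphism fixing an ample class has finite order, and its characteristic polynomial is independent of $\ell$ \cite[Proposition 2.1]{Keu16}.

\section{Descending smooth models under purely inseparable extensions}\label{sec: insep}

In this section we prove Theorem \ref{theo: descent}. Here $X$ is any smooth proper variety over $K$. We begin with uniqueness.

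\begin{lemma}\label{lemma: unique}
Two models of $X$ that become isomorphic over an extension of the DVR $\cO_K$ are isomorphic, and the isomorphism is unique.
\end{lemma}

\begin{proof}
The graph of an isomorphism must be the schematic closure of the diagonal of $X$ in the product of the models. This closure commutes with flat base change, and whether its projections are isomorphisms can be tested after faithfully flat base change.
\end{proof}

\begin{proposition}\label{prop: insep}
Let $L/K$ be finite and purely inseparable, and let $\cY$ be a smooth model of $X_L$ whose special fibre $Y$ satisfies $H^0(Y,\cT_Y)=0$. Then $\cY$ descends to a smooth model of $X$.
\end{proposition}

\begin{proof}
Since $k$ is perfect, $L/K$ is totally ramified, so descent does not change $Y$. By induction we may assume that $[L:K]=p$. For a uniformiser $t$ of $L$ we then have $t^p\in\cO_K$ and $\cO_L=\bigoplus_{i<p}\cO_Kt^i$.

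Choose an \'etale surjection $U=\Spec B_0\to\cY$. As $\cY$ is separated, $U\times_\cY U=\Spec B_1$ is also affine. By topological invariance of the \'etale site \cite[Tag 04DZ]{Sta}, the generic fibre of $U$ is $V_L$ for an affine \'etale cover $V\to X$. Writing $V=\Spec A_0'$ and $V\times_XV=\Spec A'_1$, we get
\[ B_j[1/t]=A_j'\otimes_KL=\bigoplus_{i<p}A_j't^i\qquad(j=0,1). \]
Let $D=d/dt$ be the $A'_j$-linear derivation of this ring with $D(t)=1$. It commutes with the two maps $B_0[1/t]\rightrightarrows B_1[1/t]$.

\emph{Step 1: $D$ preserves $B_0$ and $B_1$.} These rings are finitely generated over $\cO_K$, so there is a least $n\geq0$ such that $t^nD$ preserves both. Suppose that $n>0$. Then $t^nD$ preserves the ideals $tB_j$, because
\[ t^nD(tb)=t^nb+t\cdot t^nD(b). \]
So it induces compatible $k$-derivations of $B_0/tB_0$ and $B_1/tB_1$, that is, a global vector field on $Y$. This vector field is zero. Hence $t^{n-1}D$ preserves both rings, contrary to the choice of $n$.

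\emph{Step 2: the ring $A_j=A'_j\cap B_j$ satisfies $B_j=A_j\otimes_{\cO_K}\cO_L$.} Write $b\in B_j$ as $\sum_{i\leq m}a_it^i$, with $a_i\in A_j'$ and $m<p$. By Step 1, $a_m=D^m(b)/m!$ lies in $B_j$. Subtracting $a_mt^m$ and repeating, we find that all $a_i$ lie in $A_j$. Thus $B_j=\bigoplus_{i<p}A_jt^i$.

\emph{Step 3: gluing.} By Step 2, the diagram $\Spec A_1\rightrightarrows\Spec A_0$ becomes $U\times_\cY U\rightrightarrows U$ after the faithfully flat base change $\cO_K\to\cO_L$. It is therefore an \'etale equivalence relation, and its quotient $\cX$ satisfies $\cX_{\cO_L}=\cY$. In particular $\cX$ is smooth and proper over $\cO_K$. Its generic fibre is $X$, because $A_j\otimes K=A_j'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: descent}]
It remains to check that $H^0(Y,\cT_Y)=0$. In case (2), $Y$ is a K3 surface, and this is the theorem of Rudakov and Shafarevich \cite{RS76}. In case (1), let $t$ be a uniformiser of $L$ and consider the exact sequence
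\[ H^0(\cY,\cT_{\cY/\cO_L})\longrightarrow H^0(Y,\cT_Y)\longrightarrow H^1(\cY,\cT_{\cY/\cO_L})[t]. \]
The left-hand term embeds in $H^0(X,\cT_{X/K})\otimes_KL=0$, and the torsion group on the right vanishes by hypothesis.
\end{proof}

\begin{remark}
Step 2 is the classical computation behind Cartier descent, compare \cite[Theorem 5.1]{Kat70}. The passage to an affine \'etale presentation also occurs in \cite[Proposition 3.4]{CLL22}. It is Step 1 that replaces the deformation theory of \cite[Proposition 3.2]{CLL22}.
\end{remark}

\section{Descending smooth models under Galois extensions}\label{sec: galois}

In this section we apply the same three steps to a difference quotient. Quotients of models by such Galois actions were studied in \cite[\S5]{LM18}.

\begin{proposition}\label{prop: galois}
Let $X/K$ be a smooth proper variety and $L/K$ a finite, totally ramified Galois extension with group $G$. Let $\cY$ be a smooth model of $X_L$ whose special fibre $Y$ satisfies $H^0(Y,\cT_Y)=0$. If the action of $G$ on $X_L$ extends to $\cY$ and is trivial on $Y$, then $\cY$ descends to a smooth model of $X$.
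\end{proposition}

\begin{proof}
By Lemma \ref{lemma: unique}, the hypotheses pass to a descent of $\cY$ to any Galois subextension. Since $G$ is solvable, we may assume that $G=\langle\sigma\rangle$ has prime order $d$. Let $t$ and $\varpi$ be uniformisers of $L$ and $K$, so that $\cO_L=\bigoplus_{i<d}\cO_Kt^i$.

Choose an affine \'etale cover $U'\to\cY$ and form the fibre product over $\cY$ of its $d$ translates under $G$. This is a $G$-equivariant affine \'etale cover. Its special fibre is the $d$-fold product of $U'_k$ over $Y$, with $G$ permuting the factors, and the diagonal is open and closed in it. Remove the rest of the special fibre. As this is a Cartier divisor, what remains is an equivariant \'etale cover $U\to\cY$ that is still affine. By Galois descent its generic fibre comes from an affine \'etale cover $V\to X$.

Define $B_j$, $A'_j$ and $A_j$ as before. By construction $\sigma$ acts trivially on $B_j/tB_j$. On $B_j[1/t]$ put
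\[ D(b)=\frac{\sigma(b)-b}{\sigma(t)-t}. \]
This operator is $K$-linear, kills $A_j'$, and satisfies $D(t)=1$ and $D(ab)=D(a)b+\sigma(a)D(b)$. Some $t^nD$ preserves both $B_j$. If $n>0$, it preserves $tB_j$ and induces an ordinary derivation modulo $t$. So, as in Step 1, $D$ preserves $B_0$ and $B_1$.

For Step 2, write $\sigma(t)=\zeta t$. Modulo $t$, the unit $\zeta$ is $1$ if $d=p$, and a primitive $d$th root of unity otherwise. In both cases $u_i=1+\zeta+\dots+\zeta^{i-1}$ is a unit for $0<i<d$. If $a=t^ib\in A_j$ with $b\in B_j$ and $0<i<d$, then
\[ 0=D(a)=u_it^{i-1}b+\zeta^it^iD(b), \]
so $b\in tB_j$. It follows that $A_j\cap tB_j=A_j\cap t^dB_j=\varpi A_j$. Thus if $\sum_{i<d}a_it^i\in\varpi B_j$ with $a_i\in A_j$, then $a_0,a_1,\dots$ lie in turn in $\varpi A_j$. So the inclusion $\bigoplus_{i<d}A_jt^i\subset B_j$ is injective modulo $\varpi$. Since it is an equality after inverting $\varpi$, it is an equality. Step 3 is unchanged.
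\end{proof}

\section{Comparing smooth models of K3 surfaces}\label{sec: models}

In this section $k$ is algebraically closed, $\varpi$ is a uniformiser of $K$, and $X/K$ is a K3 surface with good reduction. The first lemma goes back to Matsusaka and Mumford \cite{MM64}.

\begin{lemma}\label{lemma: valuation}
Let $\cY$ be a smooth model of $X$, and let $\cY'$ be a model whose special fibre is a K3 surface with at worst rational double points. Then the identity of $X$ extends to an isomorphism between open subspaces of $\cY$ and $\cY'$ that meet the special fibres.
\end{lemma}

\begin{proof}
Both models are schemes near the generic points of their special fibres \cite[Tag 0ADD]{Sta}, and the local rings there define discrete valuations $v,v'$ of $K(X)$. It suffices to show that $v=v'$. By Abhyankar's theorem \cite[Proposition 3]{Abh56}, a divisorial valuation centred on a regular local ring of dimension at least two has a ruled residue field. Apply this in an \'etale neighbourhood, with trivial residue extension, of the centre of $v'$ on $\cY$. Since a K3 surface is not ruled, the centre has codimension one, and so $v'=v$.
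\end{proof}

Thus $v$ depends only on $X$. As birational maps between K3 surfaces are isomorphisms, we may identify the special fibres of all smooth models with a single K3 surface $Y$, whose function field is the residue field of $v$. For smooth models $\cY$ and $\cY'$, put
\[ \theta_{\cY,\cY'}=\spe_{\cY'}\circ\spe_\cY^{-1}. \]
This is an isometry of $H_\ell(Y)$, and by Proposition \ref{prop: graph} it preserves $\Pic(Y)$. The following argument is modelled on that of Burns and Rapoport \cite{BR75}; compare also \cite[Proposition 5.5]{LM18}.

\begin{proposition}\label{prop: ample}
If $\theta=\theta_{\cY,\cY'}$ takes some ample class $h\in\Pic(Y)_\Q$ to an ample class, then $\cY\cong\cY'$ and $\theta=\mathrm{id}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma: valuation}, the purely two-dimensional scheme $\Gamma_k\subset Y\times Y$ agrees with the diagonal over a dense open subset of either factor. Its cycle is thus the diagonal plus a sum $\sum_iC_i\times C_i'$ of products of curves. Hence $\theta(h)-h=\sum_i(h\cdot C_i)C_i'$, and
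\[ 0=\theta(h)^2-h^2=\sum_i(h\cdot C_i)\,\bigl(C_i'\cdot(\theta(h)+h)\bigr). \]
Every term is positive, so the sum is empty and $\theta=\mathrm{id}$. The projections from the integral space $\Gamma$ to the normal spaces $\cY$ and $\cY'$ are then proper, quasi-finite and birational, hence isomorphisms.
\end{proof}

Fix an effective ample divisor $\Lambda$ on $X$. For a smooth model $\cY$, let $\lambda_\cY\in\Pic(Y)$ be the restriction of its closure $\overline\Lambda\subset\cY$. This class is effective, has positive square, and satisfies $\theta_{\cY,\cY'}(\lambda_\cY)=\lambda_{\cY'}$.

We next construct flops. In \cite[Proposition 4.2]{LM18} they are obtained from an involution of a double point. We use instead a version of the elementary modification of \cite{BR75}, in which the integer $n$ is the width of the curve in the sense of Reid \cite{Rei83}.

We need Artin's contraction criterion \cite[Theorems 3.1 and 6.2, Corollary 6.11]{Art70}. Let $E$ be an effective Cartier divisor on an algebraic space $\cZ$ of finite type over $\cO_K$, and let $f\colon E\to F$ be a proper $\cO_K$-morphism with $f_*\cO_E=\cO_F$. Suppose that $\cO_E(-E)$ is $f$-ample and that $R^1f_*\cO_E(-mE)=0$ for all $m>0$. Then there is a proper modification $\cZ\to\cZ'$ that is an isomorphism off $E$ and agrees set-theoretically with $f$ on $E$.

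\begin{proposition}\label{prop: flop}
Let $\cY$ be a smooth model and $C\subset Y$ a smooth rational curve with $\lambda_\cY\cdot C\leq0$. Then there is a smooth model $\cY^+$ such that $\theta_{\cY,\cY^+}$ is the reflection $s_C(x)=x+(x\cdot C)C$.
\end{proposition}

\begin{proof}
The normal bundle of $C$ in $Y$ is $\cO(-2)$, so $C$ has at most one flat lift inside $\cY\otimes\cO_K/\varpi^n$ for each $n$. If all these lifts existed, Grothendieck's existence theorem \cite[V.6.3]{Knu71} would give a curve on $X_{\widehat K}$ on which $\Lambda$ has degree $\lambda_\cY\cdot C\leq0$. So there is a largest $n\geq1$ for which a lift $C_n\cong\PP^1_{\cO_K/\varpi^n}$ exists.

The ideal $I$ of $C_n$ in $\cY$ is locally generated by a regular sequence $(x,\varpi^n)$, and there is an exact sequence
\[ 0\longrightarrow\cO_C\overset{\varpi^n}{\longrightarrow}I\otimes\cO_C\longrightarrow\cO_C(2)\longrightarrow0. \]
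It does not split. Indeed, given a retraction, we could choose $x$ in its kernel. The kernel of $I\to\cO_C$ would then be locally $(x,\varpi^{n+1})$, and would define a further lift of $C$. Hence $I\otimes\cO_C\cong\cO(1)^{\oplus2}$. This bundle is rigid, so $I/I^2\cong\cO(1)^{\oplus 2}$ on $C_n$.

Let $a\colon\cZ\to\cY$ be the blow-up of $I$. Its exceptional divisor $E$ is $\PP^1\times\PP^1$ over $\cO_K/\varpi^n$, with $a|_E$ the first projection and $\cO_E(-E)=\cO(1,1)$. Locally $\cZ$ is given by $xT_1=\varpi^nT_0$ in $\cY\times\PP^1$. So $\cZ_k$ is the reduced union of $Y$ and $Q=E_k$, meeting transversally along $C\subset Y$. In $Q$ this curve is a section of the first projection, on which $\cO(1,1)$ has degree $-C^2=2$. We may therefore identify $Q$ with $C\times C$ so that $Y\cap Q$ is the diagonal.

Artin's criterion applies to the second projection of $E$ and gives $b\colon\cZ\to\cY^+$. By Stein factorisation we may assume that $b_*\cO_\cZ=\cO_{\cY^+}$, so that $\cY^+$ is a model of $X$. The restriction $b|_E$ is the second projection followed by a finite map. Thus $R^1b_*\cO_E(m,m)=0$ for $m\geq0$, and the theorem on formal functions gives $R^1b_*\cO_\cZ=0$. The ideal of $Y$ in $\cZ_k$ is $\cO_Q(-1,-1)$, which is killed by $Rb_*$. Consequently
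\[ \cO_{\cY^+_k}=b_*\cO_{\cZ_k}=b_*\cO_Y. \]
Since $b|_Y$ is finite, it is an isomorphism onto $\cY^+_k$. Hence $\cY^+$ is smooth.

Finally, $b$ embeds every fibre of $a$, so $(a,b)$ identifies $\cZ$ with $\Gamma\subset\cY\times\cY^+$. Thus $[\Gamma_k]$ is the diagonal plus $C\times C$, and Proposition \ref{prop: graph} gives $\theta_{\cY,\cY^+}=s_C$.
\end{proof}

As in \cite[\S4]{LM18}, flops lead to projective models.

\begin{corollary}\label{cor: nef}
There is a smooth model $\cY$ such that $\lambda=\lambda_\cY$ is nef. Moreover, if
\[ R=\bigoplus_{m\geq0}\{f\in H^0(X,\cO(m\Lambda)) : v(f)\geq0\}, \]
then $R$ is finitely generated and $\Proj R$ is a projective model of $X$. Its special fibre is obtained from $Y$ by contracting the curves orthogonal to $\lambda$ to rational double points.
\end{corollary}

\begin{proof}
Fix an ample $h\in\Pic(Y)$, and choose $\cY$ to minimise the positive integer $\lambda_\cY\cdot h$. Suppose that $\lambda\cdot C<0$ for an integral curve $C$. As $\lambda$ is effective, $C^2<0$, so $C$ is smooth and rational. Its flop replaces $\lambda$ by $\lambda+(\lambda\cdot C)C$, contradicting minimality. So $\lambda$ is nef and big.

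It follows that $H^1(Y,m\lambda)=0$ for all $m\geq0$ \cite[Chapter 2, Proposition 3.1]{Huy16}. Since $R_m=H^0(\cY,\cO(m\overline\Lambda))$, we obtain $R/\varpi R=\bigoplus_mH^0(Y,m\lambda)$. By the Hodge index theorem, the curves orthogonal to $\lambda$ form a negative definite configuration of $(-2)$-curves. By \cite{Art62} they contract to rational double points on a projective surface $\overline Y$, and $\lambda$ descends to $\overline Y$, where it is ample by Nakai's criterion. So $R/\varpi R$ is finitely generated, and its $\Proj$ is $\overline Y$. Nakayama's lemma in each degree shows that $R$ is finitely generated. It is flat over $\cO_K$, and $\Proj(R\otimes K)=X$.
\end{proof}

\section{The good reduction criteria}\label{sec: main}

In this section $k$ is again any perfect field, and $X/K$ is a K3 surface. Let $L/K$ be a Galois extension that is finite over $K^\nr$, and let $\cY$ be a smooth model of $X_L$. For $\sigma\in\Gal(L/K)$, the conjugate ${}^\sigma\cY$ is another smooth model of $X_L$. So $\sigma$ preserves $v$ and induces a semilinear automorphism $\bar\sigma$ of the common special fibre. Transport of structure gives $\spe_{{}^\sigma\cY}\circ\sigma=\bar\sigma\circ\spe_\cY$, that is,
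\begin{equation}\label{eq: twist}
\spe_\cY\circ\sigma\circ\spe_\cY^{-1}=\theta_{{}^\sigma\cY,\cY}\circ\bar\sigma.
\end{equation}
Note that $\sigma$ extends to $\cY$ exactly when ${}^\sigma\cY\cong\cY$.

\begin{proof}[Proof of Theorem \ref{theo: unramified}]
By \S\ref{sec: review}, (3) implies (1) and (2). Conversely, suppose that $X$ is $\ell$-unramified for one prime $\ell$. A smooth model over $K^\nr$ is defined over a finite subextension, so to prove (3) we may assume that $K=K^\nr$. By $(\star)$ and Proposition \ref{prop: kulikov}, there is a smooth model $\cY$ over a finite extension $L/K$, which we may enlarge to be normal. By Theorem \ref{theo: descent} we may then take $L/K$ to be Galois.

By hypothesis, the left-hand side of \eqref{eq: twist} is the identity. So $\theta_{{}^\sigma\cY,\cY}=\bar\sigma^{-1}$ preserves ampleness. By Proposition \ref{prop: ample}, $\sigma$ extends to $\cY$ and $\bar\sigma$ acts trivially on cohomology. The theorem of Ogus and Keum gives $\bar\sigma=\mathrm{id}$. Now $\cY$ descends by Proposition \ref{prop: galois} and \cite{RS76}, which proves (3).

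Finally, assume (3), and apply Corollary \ref{cor: nef} to $X_{K^\nr}$ with $\Lambda$ defined over $K$. Since $G_k$ preserves $v$, it preserves $R$. By unramified Galois descent, $R=R^{G_k}\otimes_{\cO_K}\cO_{K^\nr}$. So $\Proj R^{G_k}$ is a model as in (4).
\end{proof}

For the second criterion we need a lemma on root systems, which takes the place of \cite[\S4]{CLL19}.

\begin{lemma}\label{lemma: weyl}
Consider a finite root system spanning a $\Q$-vector space $V$, with base $\Delta$ and Weyl group $\mathcal W$. Let a group $G$ act on $V$ by isometries permuting $\Delta$, and let $\rho$ be a second action of the form $\rho(\sigma)=w_\sigma\sigma$ with $w_\sigma\in\mathcal W$. If the spaces of invariants $V^G$ and $V^\rho$ have the same dimension, then the two actions are conjugate under $\mathcal W$.
\end{lemma}

\begin{proof}
We use two standard facts \cite[\S1.12]{Hum90}: every $\mathcal W$-orbit meets the closed fundamental chamber exactly once, and the stabiliser of a vector is generated by the reflections it contains.

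Choose $x\in V^\rho$ lying only on those root hyperplanes that contain $V^\rho$. Its stabiliser then fixes $V^\rho$ pointwise. Since $G$ normalises $\mathcal W$, we may conjugate $\rho$ and assume that $x$ lies in the closed fundamental chamber. Then so does $\sigma x$, and $w_\sigma\sigma x=x$ forces $\sigma x=x=w_\sigma x$. Hence $w_\sigma$ fixes $V^\rho$ pointwise. This gives $V^\rho\subset V^G$, and equality follows by comparing dimensions. But $V^G$ contains the sum of the positive roots, whose stabiliser is trivial. So $w_\sigma=1$ for all $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: NOS}]
By Theorem \ref{theo: unramified}, each condition implies that $X_{K^\nr}$ has good reduction. Lemma \ref{lemma: valuation} identifies the common special fibre of its smooth models with $Y_{\bar k}$, in such a way that $\sigma\mapsto\bar\sigma$ is the natural action of $G_k$. In particular, a smooth model over $\cO_K$ has special fibre $Y$, so (1) implies (2) and (3) by \S\ref{sec: review}.

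Conversely, assume (2) for one $\ell\neq p$, or assume (3) and put $\ell=p$. Choose $\Lambda$ over $K$, and let $\cY$ and $\lambda$ be given by Corollary \ref{cor: nef} over $K^\nr$. The class $\lambda$ is fixed by $G_k$, since a multiple of it is pulled back from the special fibre of $\Proj R^{G_k}$.

The classes of square $-2$ in $\lambda^\perp\subset\Pic(Y_{\bar k})$ form a finite root system. By Riemann--Roch, the set $\Delta$ of $(-2)$-curves orthogonal to $\lambda$ is a base, and $G_k$ permutes it. Let $V=\Q\Delta$, and let $\mathcal W$ be the Weyl group, acting by reflections on $H_\ell(Y_{\bar k})$. A flop in a curve of $\Delta$ does not change $\lambda$. So by repeated use of Proposition \ref{prop: flop}, every $w\in\mathcal W$ equals $\theta_{\cY,\cY_w}$ for some smooth model $\cY_w$.

We claim that $w_\sigma:=\theta_{{}^\sigma\cY,\cY}$ lies in $\mathcal W$ for every $\sigma\in G_k$. By \eqref{eq: twist} it fixes $\lambda$, so it permutes the roots and the chambers. Choose $w\in\mathcal W$ such that $ww_\sigma=\theta_{{}^\sigma\cY,\cY_w}$ preserves the chamber
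\[ \{x\in V: x\cdot C>0\text{ for all }C\in\Delta\}. \]
For $x$ in this chamber, $x+m\lambda$ is ample when $m\gg0$. So Proposition \ref{prop: ample} gives $ww_\sigma=\mathrm{id}$, proving the claim.

Let $T=H_\ell(Y_{\bar k})$ if $\ell\neq p$, and let $T=H_p(Y_{\bar k})^{\varphi=p}$ if $\ell=p$. This is a finite-dimensional $\Q_\ell$-vector space with two actions of $G_k$: the natural one, and $\rho(\sigma)=w_\sigma\bar\sigma$. By \eqref{eq: twist}, $\rho$ is the action transported from $H_\ell(X_{K^\nr})$. Our hypothesis therefore implies that the two representations are isomorphic. For $\ell=p$, to see this, extend the given isomorphism of $F$-isocrystals to $W(\bar k)[1/p]$ and take the parts where $\varphi=p$.

Both actions preserve the decomposition $T=V_{\Q_\ell}\oplus V^\perp$, and they agree on $V^\perp$. Hence $\dim V^\rho=\dim V^{G_k}$. Replacing $\cY$ by $\cY_w$ conjugates $\rho$ by $w$, so by Lemma \ref{lemma: weyl} we may assume that $w_\sigma=1$ for all $\sigma$. Then ${}^\sigma\cY\cong\cY$ by Proposition \ref{prop: ample}.

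The model $\cY$ comes from a smooth model $\cY_1$ over a finite unramified Galois extension $L/K$. By Lemma \ref{lemma: unique}, the action of $\Gal(L/K)$ on $X_L$ extends to $\cY_1$. This action is free, and the quotient is a smooth model of $X$ over $\cO_K$.
\end{proof}

\end{document}
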